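\documentclass[reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathscr V}
\newcommand{\cO}{\mathscr O}
\newcommand{\cR}{\mathscr R}
\newcommand{\cK}{\mathscr K}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
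\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Effective Ax--Schanuel for the Drinfeld $j$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative Ax--Schanuel theorem for the Drinfeld $j$-function in every characteristic. If a formal germ on the graph of $\boldsymbol j\colon\Omega^n\to\A^n$ and its derivatives has high contact with an algebraic variety of atypically small dimension, then it has high contact with a weakly-special hypersurface. The factor lost in the order of contact and the level of the hypersurface are both at most $(qd)^\kappa$, where $d$ bounds the degrees of the equations and $\kappa$ is effective and depends only on $n$. The case of infinite contact and odd $q$, without the bound on the level, is a theorem of Binyamini, Novikov and Saettone.

We also prove an effective Nullstellensatz on the graph, and with it a polynomial bound for intersection multiplicities.
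\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{Effective functional transcendence.}\quad
The theorems of Ax \cite{ax} for the exponential and of Pila--Tsimerman \cite{pt} for the modular function explain every atypical intersection of an algebraic variety with the graph of a uniformisation by a weakly-special subvariety. Two quantitative questions follow. How complicated can that subvariety be? And to what order can an intersection look atypical without being so? In characteristic zero both are approached through multiplicity estimates for solutions of algebraic differential equations \cite{gk,bn}. This is how Binyamini and Daw \cite{bd} obtain polynomial degree bounds for Shimura varieties.

\medskip
\noindent\textbf{Multiplicity estimates, and positive characteristic.}\quad
In characteristic $p$ a differential equation does not bound multiplicities. All the curves $y=x^{p^s}$ solve $dy=0$, and their contact with $y=0$ is unbounded. Hyperderivatives distinguish these curves, but they introduce a new operator at each order $p^s$. An effective theorem must therefore control this infinite sequence of operators. We do so for the Drinfeld $j$-function, using the Frobenius structure of its $t$-motive.

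\medskip
\noindent\textbf{The Drinfeld $j$-function.}\quad
Let $q$ be a power of a prime $p$, let $A=\F_q[T]$ and $F=\F_q(T)$, and let $\Omega\subset\C_\infty$ be the Drinfeld upper half-plane. With $\tilde\pi$ the Carlitz period, the lattice $\tilde\pi(Az+A)$ has Drinfeld module $T+g(z)\tau-h(z)^{q-1}\tau^2$ and invariant $j=-g^{q+1}/h^{q-1}$. The forms $g,h$ and the false Eisenstein series $E$ are normalised as in \cite{gek,bp,bns}, so that
\begin{equation}\label{e:ram}
D_1E=E^2,\qquad D_1g=-(Eg+h),\qquad D_1h=Eh,\qquad\text{where } D_1=-\tilde\pi^{-1}\,d/dz .
\end{equation}
The \emph{Ramanujan leaf} is
\[
\cL=\bigl\{(z_i,E(z_i),g(z_i),h(z_i))_{i=1}^n:z\in\Omega^n\bigr\}\subset\A^{4n}_{\C_\infty},
\]
and $\boldsymbol j=(j_1,\dots,j_n)$ maps it to $\A^n$. A \emph{weakly-special hypersurface} of $\A^n$ is either $\{j_i=c\}$, of \emph{level} $1$, or $\{\Phi_N(j_i,j_{i'})=0\}$ with $i\ne i'$, of \emph{level} $|N|=q^{\deg N}$. Here $N\in A$ is monic and $\Phi_N$ is the Drinfeld modular polynomial.

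\medskip
\noindent\textbf{Main results.}\quad
By a \emph{germ} $\cV$ at $o\in\cL$ we mean either a smooth formal subvariety of $\cL$ of positive dimension, or an arbitrary formal arc in $\cL$, counted as one-dimensional. If $V\subset\A^{4n}$ is given by polynomials, $\ord_\cV V\in\mathbb N\cup\{\infty\}$ is the least order of vanishing of their pullbacks to $\cV$. For a hypersurface $S\subset\A^n$, we write $\ord_\cV S$ for the order on $\cV$ of its equation composed with $\boldsymbol j$.

\begin{main}\label{t:A}
For every $n\ge1$ there is an effectively computable $\kappa=\kappa(n)$ with the following property. Let $q$ be any prime power, let $d\ge1$, and put $B=(qd)^\kappa$. Let $V\subset\A^{4n}_{\C_\infty}$ be defined by polynomials of degree at most $d$, and let $\cV$ be a germ at $o\in V\cap\cL$ with
\[
\dim_oV<\dim\cV+3n .
\]
Then there is a weakly-special hypersurface $S$ of level at most $B$ such that
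\[
\ord_\cV V\le B\cdot\ord_\cV S .
\]
\end{main}

The germ is not assumed to lie in $V$. When it does, both orders are infinite, and we get the following.

\begin{maincor}\label{c:B}
Let $q,V,B$ be as above, and let $\cV\subset V\cap\cL$ be an irreducible analytic subvariety with $\dim V<\dim\cV+3n$. Then $\boldsymbol j(\cV)$ lies in a weakly-special hypersurface of level at most $B$.
\end{maincor}

Taking for $V$ the Zariski closure of $\cV$ gives \cite[Theorem~A]{bns}, now with a bound on the level and without the hypothesis that $q$ is odd. The next result has no hypothesis on dimensions. It says that approximate intersections with $\cL$ are close to exact ones.

\begin{main}\label{t:C}
For a suitable effective $\kappa(n)$, and $B=(qd)^\kappa$, every ideal $\mathfrak a\subset\widehat\cO_{\cL,o}$ generated by polynomials of degree at most $d$ satisfies $(\sqrt{\mathfrak a})^{B}\subset\mathfrak a$. In particular, an isolated point of $V\cap\cL$ has multiplicity at most $B^n$.
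\end{main}

Polynomial growth is the correct order in all three statements; see Section~\ref{s:lower}.

\medskip
\noindent\textbf{Strategy of the proof.}\quad
On an \'etale cover, $\cL$ is described by requiring that explicit matrices $\lambda_s$ of degree at most $q^s$ be $q^s$-th powers. Let $W$ be a variety with function field $K$. Its generic contact with the leaves is measured by the decreasing chain of fields $K^{p^a}(\lambda_s)$, where $q^s\ge p^a$. The central estimate, Proposition~\ref{p:generic}, says that under a dimension condition this chain stops when $p^a$ reaches a fixed power of $q\deg W$.

If the chain goes on for longer, we find either a first integral of polynomial degree, which lowers the dimension, or an infinitesimal subgroup of $\SL_2^n$ of small order. Such a subgroup yields a line, or a Frobenius-twisted isomorphism between two factors, which is horizontal up to high level. Lines and twists are excluded at the cusp. An untwisted isomorphism gives an isogeny by interpolation in the motivic variable $t$.

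Once the chain has stopped, we obtain a polynomial of controlled degree which is nonzero on $W$ but small on every arc of a leaf that stays close to $W$. Induction on $\dim W$ then proves Theorem~\ref{t:A}. Theorem~\ref{t:C} needs in addition an open mapping argument.

\medskip
\noindent\textbf{Characteristic-$p$ phenomena.}\quad
Level $s$ costs degree $q^s$, so polynomial bounds require every argument to finish within $O(\log_q\deg W+1)$ levels. Two facts make this possible. A product of $s$ Frobenius matrices has degree at most $s$ in $t$. And the $s$-th denominator of the Carlitz logarithm has $T$-adic valuation exactly $s$, which separates the logarithm from its Frobenius twists after few terms.

\medskip
\noindent\textbf{Earlier works.}\quad
The closest work is that of Binyamini, Novikov and Saettone \cite{bns}, which followed their Ax--Lindemann theorem \cite{bns0}. The plan of showing that a transverse image is a group and then confining it to a proper algebraic subgroup is due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{bcfn}. It was carried to characteristic $p$ in \cite{bns}, together with the reduction to Frobenius-twisted graphs. We follow that plan at finite level. The monodromy and Tate module arguments of \cite{bns} require exact intersections, so we replace them, and no result of \cite{bns} is used.

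For one factor, Pellarin \cite{pel} bounded the order of vanishing at infinity of quasi-modular forms. The idea of exploiting slow growth of degrees in $t$ comes from his work. The description of hyperderivatives by iterated Frobenius descent goes back to Katz and Gieseker \cite{gie}. In characteristic zero, Binyamini and Novikov \cite{bn} proved an effective {\L}ojasiewicz inequality by induction on the dimension of an auxiliary algebraic set, and our inductions have the same shape. See also \cite{ps} for effective Zilber--Pink statements in that setting.

\medskip
\noindent\textbf{Future directions.}\quad
We do not determine the optimal exponent. Examples force $\kappa(n)\ge4n$ in Theorem~\ref{t:C}, whereas the nested inductions below give a value that grows faster than exponentially in $n$. Whether $\kappa(n)=O(n)$ is possible is left open.

\medskip
\noindent\textbf{Organization of the paper.}\quad
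Section~2 gives the Frobenius description of $\cL$, its normal form at the cusp, and some degree estimates. Section~3 treats horizontal structures of finite level, infinitesimal subgroups and the generic estimate. It then proves the theorems and the lower bounds.

\subsubsection*{Conventions}
The letter $k$ denotes any algebraically closed field containing $F$. For a power $Q$ of $p$, the field of $Q$-th powers in $K$ is $K^Q$. The map $\Fr$ raises the entries of a matrix to the $p$-th power. An \emph{arc} is a $k[\![\ep]\!]$-point. For an irreducible variety $W$, the order $\ord_\gamma W$ refers to its full ideal $I(W)$.

Ambient affine spaces have dimension at most $9n$, and $D$ is always an integer $\ge q$. Constants $O(1)$ are effectively computable and depend only on $n$. We write $a\preceq D$ for $a\le D^{O(1)}$.

\section{The Drinfeld $j$-function}

\subsection{Isogenies}
For $x$ in a field $K\supset F$, let $\varphi^x_T=T+x\tau-\tau^2$. Its $j$-invariant is $-x^{q+1}$. Write $x\sim y$ if $\varphi^x$ and $\varphi^y$ are isogenous over $\bar K$. This holds if and only if $\Phi_N(-x^{q+1},-y^{q+1})=0$ for some $N$. The polynomial $\Phi_N$ is absolutely irreducible, of degree at least $|N|$ in each variable \cite{bae}.

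Let $t$ be an indeterminate, and let $a\mapsto a^{(l)}$ raise coefficients to the power $q^l$ while fixing $t$. In the basis $(1,\tau)$, the $t$-motive of $\varphi^x$ has Frobenius matrix
\[
\Theta_x=\mat01{T-t}x .
\]
The motive functor is fully faithful \cite{and}. Hence $x\sim y$ if and only if
\begin{equation}\label{e:isog}
a^{(1)}\Theta_x=\Theta_y\,a\qquad\text{for some }a\in\Mat_2(\bar K[t])\text{ with }\det a\ne0 .
\end{equation}

\subsection{The Ramanujan foliation by Frobenius descent}
Put $b_0=1$ and $b_l=T-T^{q^l}$ for $l\ge1$. Put $L_{-1}=1$ and $L_l=b_0\cdots b_l$. Define
\[
\Theta_l(x)=\mat01{-b_l}{x^{q^l}},\qquad \Lambda_s(x)=\Theta_{s-1}(x)\cdots\Theta_0(x).
\]
Thus $\Theta_l(x)=\Theta_x^{(l)}|_{t=T}$ for $l\ge1$, and $\det\Lambda_s=L_{s-1}$. The entries of $\Lambda_s^{\pm1}$ have degree less than $q^s$. We often change the level $s$ by means of
\begin{equation}\label{e:level}
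\Lambda_{s'}(x)\Lambda_s(x)^{-1}\in\GL_2\bigl(k[x^{q^s}]\bigr)\qquad(s'\ge s).
\end{equation}

Let $G=\SL_2^n$ and $P=\A^n\times G\subset\A^{5n}_k$, with points $w=(w_i)$ and $w_i=(x_i,\Pi_i)$. Matrix operations are performed factor by factor. Set $\lambda_s(w)=\Lambda_s(x)\Pi$. For $o\in P(k)$ put $u=x-x(o)$. By \eqref{e:level} the limit
\[
\Psi(u)=\lim_{s\to\infty}\Lambda_s(x)^{-1}\lambda_s(o)\in G(k[\![u]\!])
\]
exists. It is the only series with $\Psi(0)=\Pi(o)$ for which every $\Psi_s:=\Lambda_s(x)\Psi$ has entries in $k[\![u_1^{q^s},\dots,u_n^{q^s}]\!]$. The \emph{leaf} through $o$ is the formal graph $\Pi=\Psi(u)$. With $\ell=\Psi(u)^{-1}\Pi$, the pair $(u,\ell)$ identifies the formal neighbourhood of $o$ with that of $(0,1)$ in $\A^n\times G$. The leaf is $\{\ell=1\}$, and
\begin{equation}\label{e:ell}
\lambda_s=\Psi_s\,\ell .
\end{equation}

\begin{lem}\label{l:model}
Let $k=\C_\infty$. The map
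\[
\pi\Bigl(x,\mat abcd\Bigr)=\Bigl(\frac b{\tilde\pi a},\,-ac,\,xa^{q-1},\,a^{q+1}\Bigr)=(z,E,g,h)
\]
is an \'etale cover from $\{a\ne0\}$ to $\{h\neq0\}$, and $j\circ\pi=-x^{q+1}$. The completion of $\cL$ at any point is the isomorphic image of a leaf under $\pi^n$.
\end{lem}

\begin{proof}
The cover extracts a $(q+1)$-th root of $h$, so it is \'etale. For the last assertion we may take $n=1$. On a small disc in $\Omega$ choose $\rho$ with $\rho^{q+1}=h$, and set $x=g\rho^{1-q}$. Then $\varphi^x$ has lattice $\rho\tilde\pi(Az+A)$. By \eqref{e:ram}, $D_1\rho=E\rho$ and $D_1x=-\rho^2$. So $x$ is a local coordinate, and $\cL$ lifts to
\[
\Pi=\mat{\rho}{\tilde\pi\rho z}{-E/\rho}{(1-\tilde\pi Ez)/\rho},
\]
whose second row is the $x$-derivative of the first.

Let $\omega$ be $\tilde\pi\rho$ or $\tilde\pi\rho z$, and put $e_i=\exp_{\varphi^x}(\omega/T^{i+1})$. Then $Te_i+xe_i^q-e_i^{q^2}=e_{i-1}$ with $e_{-1}=0$, and $T^{i+1}e_i\to\omega$ uniformly. Put $f_0=-\omega$ and $f_l=\sum_{i\ge0}e_i^{q^l}T^i$ for $l\ge1$; these are values of twists of Anderson's generating function. Raising the relation to the power $q^l$, multiplying by $T^i$ and summing gives
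\begin{equation}\label{e:rec}
b_lf_l=x^{q^l}f_{l+1}-f_{l+2}\qquad(l\ge0).
\end{equation}
Equivalently, $\Lambda_s(x)$ sends the column $(f_0,f_1)$ to $(f_s,f_{s+1})$. The Taylor series of $f_l$ is a $q^l$-th power, so \eqref{e:rec} gives $f_1=df_0/dx$. Each column of $\Pi$ is therefore a constant multiple of such a column $(f_0,f_1)$, and $\Lambda_s(x)\Pi$ consists of $q^s$-th powers.
\end{proof}

\subsection{The cusp}
The next lemma is an explicit form of Tate uniformisation. Let $k_1\supset k$ be algebraically closed, and let $\K=k_1(\!(\ep)\!)$ and $\cO=k_1[\![\ep]\!]$.

\begin{lem}\label{l:cusp}
Let $x\in\K$, and suppose that $x\in\cO$ or that $\ord x=-(q-1)\mu$ with $\mu\ge1$ an integer. There are $e,Z_s\in\K$ and $\Xi_s\in\GL_2(\K^{q^s})$, with $\det\Xi_0=1$, such that
\[
\Lambda_s(x)=\Xi_s\mat1{Z_s}01\Xi_0^{-1},\qquad Z_s\equiv\sum_{l<s}\frac{e^{q^l}}{L_l}\pmod{\cO}.
\]
In the first case $e=Z_s=0$ and $\Xi_0\in\SL_2(\cO)$. In the second case $\ord e=-(q+1)\mu$, the entries of $\Xi_0$ have order at least $-\mu$, and $\Xi_s$ has first row $(\sigma_s,0)$ with $\ord\sigma_s=q^s\mu$.
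\end{lem}

\begin{proof}
In the first case take $\Xi_s=\Psi_s$ for a leaf over $k_1$. In the second write $x=y^{1-q}$, and put $y_l=y^{q^l(q^2-1)}$. The recursion $S_l=S_{l+1}-b_{l+1}y_lS_{l+2}$ has a solution with $S_l\in1+y_lk[\![y_l]\!]$: solve downwards from $S_r=S_{r+1}=1$ and let $r\to\infty$. Then $\sigma_l=L_{l-1}y^{q^l}S_l$ satisfies \eqref{e:rec}. Set $e=y^{-q-1}$ and
\[
\Xi_l=\mat{\sigma_l}0{\sigma_{l+1}}{L_{l-1}/\sigma_l},\qquad
\xi_l=\frac{L_{l-1}}{\sigma_l\sigma_{l+1}}=\frac{e^{q^l}}{L_lS_lS_{l+1}} .
\]
Direct multiplication gives $\Theta_l\Xi_l=\Xi_{l+1}\left(\begin{smallmatrix}1&\xi_l\\0&1\end{smallmatrix}\right)$. Since $q^2-1\ge q+1$, we have $\xi_l\equiv e^{q^l}/L_l$ modulo $\cO$. Take $Z_s=\sum_{l<s}\xi_l$.
\end{proof}

\subsection{Degrees}\label{s:deg}
The degree of an algebraic set is the sum of the degrees of its components. The degree of a tuple over $k$ is that of its locus. We use the following facts from \cite{hei}: $\deg(V\cap V')\le\deg V\deg V'$; linear projections do not increase degrees; and a variety of degree at most $D$ is the zero set of polynomials of degree at most $D$. We also use Koll\'ar's Nullstellensatz \cite{kol}: if an ideal $I$ in $m$ variables is generated in degree at most $D$, where $D\ge3$, then $f^{D^m}\in I$ for all $f\in\sqrt I$.

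\begin{lem}\label{l:comp}
If $I$ is generated in degree at most $D$ and $\ord_\gamma I>0$, then some irreducible component $W$ of its zero set has $\deg W\preceq D$ and $\ord_\gamma I\le D^{O(1)}\ord_\gamma W$.
\end{lem}

\begin{proof}
The components have total degree $\preceq D$. In the ideal of each, choose an element of least order on $\gamma$, and apply Koll\'ar's theorem to the product.
\end{proof}

Let $W$ be irreducible of degree at most $D$, with $\ord_\gamma W>0$. We say that a polynomial $c\notin I(W)$ \emph{cuts} $W$ if $\deg c\preceq D$ and $\ord_\gamma W\le D^{O(1)}\ord_\gamma c$. Lemma~\ref{l:comp} then gives an irreducible $W'\subsetneq W$ with
\begin{equation}\label{e:cut}
\deg W'\preceq D,\qquad\ord_\gamma W\le D^{O(1)}\ord_\gamma W'.
\end{equation}

Put $K=k(W)$. General linear forms $y=(y_1,\dots,y_{\dim W})$ give a \emph{Noether normalisation}: $k[W]$ is finite over $k[y]$, the extension $K/k(y)$ is separable of degree $\delta\le D$, and the trace of a polynomial $f$ has degree at most $\deg f$.

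\begin{lem}\label{l:rel}
Let $Q\le D$ be a power of $p$, and let $f_1,\dots,f_r$ be at most $D$ polynomials of degree at most $D$. The space of $K^Q$-linear relations among the $f_l$ in $K$ is spanned by vectors of $Q$-th powers of polynomials of degree $\preceq D$.
\end{lem}

\begin{proof}
Choose a linear form $z$ with $K=k(y,z)$. The $z^{iQ}$ with $i<\delta$ form a basis of $K^Q$ over $k(y^Q)$. So the relations correspond to the solutions $c_{li}\in k(y^Q)$ of
\[
\sum_{l,i}c_{li}\operatorname{Tr}(z^{iQ+i'}f_l)=0\qquad(0\le i'<\delta).
\]
Expand the traces in the monomial basis of $k[y]$ over $k[y^Q]$. This gives a linear system over $k[y^Q]$ in at most $D^2$ unknowns, with coefficients of degree $\preceq D$. Apply Cramer's rule.
\end{proof}

Suppose that $\dim W>0$. Let $\nu$ run through the prime divisors of the normalisation of the projective closure of $W$, viewed also as valuations. Let $\sum h_\nu\nu$ be the pullback of the hyperplane at infinity. Degrees with respect to this divisor satisfy $\deg\nu\ge1$ and $\sum h_\nu\deg\nu\le D$, and $\sum\nu(f)\deg\nu=0$ for $f\in K^\times$. Put
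\[
\cR(e)=\{f\in K:\nu(f)\ge-eh_\nu\text{ for all }\nu\}.
\]
This space contains the polynomials of degree at most $e$. The zero divisor of a nonzero $f\in\cR(e)$ has degree at most $eD$. Hence $f$ has order at most $eD$ at any smooth point of $W$. Likewise, if a nonconstant quotient of two elements of $\cR(e)$ is a $p^r$-th power, then $p^r\le eD$.

Given $\nu$, we embed $K$ over $k$ in a field $\K$ as above, with $\ord=(q-1)\nu$. To do so, complete $K$, pass to the algebraic closure of the residue field, and take a $(q-1)$-th root of a uniformiser. Lemma~\ref{l:cusp} then applies to every element of $K$.

\begin{lem}\label{l:disj}
Let $k_0\subset K_0\subset K$, with $K/k_0$ separable and $K/K_0$ purely inseparable. Then $K$ and $K_0\bar k_0$ are linearly disjoint over $K_0$.
\end{lem}

\begin{proof}
The ring $K\otimes_{K_0}K_0\bar k_0$ has a single prime ideal. It is a quotient of the reduced zero-dimensional ring $K\otimes_{k_0}\bar k_0$, so it is reduced. Hence it is a field.
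\end{proof}

\section{Effective Ax--Schanuel}

\subsection{Horizontal structures of finite level}
We first show that a truncated Carlitz logarithm cannot be cancelled by a Frobenius twist of itself.

\begin{lem}\label{l:log}
Let $e,e'\in\K$ have order greater than $-q^m$, with $e\notin\cO$. Let $c\in k_1$ and $r\ge1$. If
\[
\sum_{l<s}\Bigl(\frac{e^{q^l}}{L_l}-c\,\frac{e'^{\,q^l}}{L_l^{p^r}}\Bigr)\in\ep^{-q^m}\cO+\K^{q^s},
\]
then $s\le7m$. The case $c=0$ is allowed.
\end{lem}

\begin{proof}
Choose $i\ge1$, not divisible by $q$, such that the coefficients $a_l$ of $\ep^{-iq^l}$ in $e$ are not all zero. Let $a'_l$ be the corresponding coefficients of $e'$. Both vanish for $l\ge m$. For $m<\sigma<s$, comparing coefficients of $\ep^{-iq^\sigma}$ gives
\begin{equation}\label{e:coef}
\sum_{l<m}\frac{a_l^{q^{\sigma-l}}}{L_{\sigma-l}}=c\sum_{l<m}\frac{{a'_l}^{q^{\sigma-l}}}{L_{\sigma-l}^{p^r}} .
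\end{equation}
Extend the $T$-adic valuation of $F$ to a real valuation $v$ of $k_1$, so that $v(L_l)=l$. A nonzero term on the left has valuation $(q^{-l}v(a_l)X+l)-\sigma$, where $X=q^\sigma$. The affine functions of $X$ in parentheses are distinct. Their minimum $\psi(X)$ has at most $m-1$ break points and is attained only once elsewhere. Away from the break points, the left side is nonzero of valuation $\psi(q^\sigma)-\sigma$.

If $c=0$ or all $a_l'$ vanish, it follows that $s-m-1\le m-1$. Otherwise the right side has valuation $\psi'(q^\sigma)-p^r\sigma$ away from at most $m-1$ further break points, with $\psi'$ of the same kind. The break points leave at most $2m-1$ open intervals. On each of them the equation $(p^r-1)\log_qX=\psi'(X)-\psi(X)$ has at most two solutions, by strict concavity. Hence $s-m-1\le(2m-2)+2(2m-1)$.
\end{proof}

In the rest of this subsection, $K$ is the function field of an affine variety $W$ of degree at most $D$, and $x,y\in\cR(1)$ with $x\notin k$. The levels $s$ that we construct depend only on $D$ and $q$. By \eqref{e:level}, any larger level also works.

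\begin{lem}\label{l:line}
There is $s$ with $q^s\preceq D$ such that, for every nonzero $v\in\cR(D)^2$, the line spanned by $\Lambda_s(x)v$ is not defined over $K^{q^s}$.
\end{lem}

\begin{proof}
Take $l$ minimal with $q^{l-1}>D^2$, then $m$ minimal with $q^m>(q+1)q^lD$, and put $s=7m+1$. Suppose that the line is defined over $K^{q^s}$. Let $f_0$ and $f_l$ be the first entries of $v$ and $\Lambda_l(x)v$.

At a pole $\nu$ of $x$, apply Lemma~\ref{l:cusp} and write $\Xi_0^{-1}v=(\alpha,\beta)$. Then $f_0=\sigma_0\alpha$ and $f_l=\sigma_l(\alpha+\beta Z_l)$. If $\beta\ne0$, then $\alpha/\beta+Z_s\in\K^{q^s}$, and Lemma~\ref{l:log} with $c=0$ gives $\ord(\alpha/\beta)<-q^m<\ord Z_l$. So in all cases $\alpha\ne0$ and $\ord(\alpha+\beta Z_l)=\ord\alpha$. Thus $f_l\ne0$ and
\[
\nu(f_l)\ge\nu(f_0)+q^{l-1}\ge-Dh_\nu+q^{l-1}.
\]
At every other divisor $\nu(f_l)\ge-Dh_\nu$. Since $x$ has a pole, $0=\sum\nu(f_l)\deg\nu\ge q^{l-1}-D^2>0$, a contradiction.
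\end{proof}

Call $X\in\Mat_2(K)$ \emph{horizontal} if $\Lambda_s(y)X\Lambda_s(x)^{-1}\in\Mat_2(K^{q^s})$ for all $s$.

\begin{cor}\label{c:schur}
Over any finitely generated field containing $k(x,y)$, the nonzero horizontal matrices are invertible, and the horizontal matrices form a $k$-space of dimension at most one.
\end{cor}

\begin{proof}
The kernel of a nonzero singular horizontal matrix would contradict Lemma~\ref{l:line}, for a suitable model and a large $D$. The determinant of a horizontal matrix lies in $\bigcap_sK^{q^s}=k$. A quadratic form over $k$ in two or more variables has a nontrivial zero.
\end{proof}

\begin{prop}\label{p:pair}
There is $s$ with $q^s\preceq D$ and the following property. Let $\Pi,\Pi'\in\SL_2(K)$ have entries in $\cR(1)$, let $C\in\SL_2(k)$ and $r\ge0$, and suppose that
\begin{equation}\label{e:pair}
\Fr^r\bigl(\Lambda_s(y)\Pi'\bigr)\,C\,\bigl(\Lambda_s(x)\Pi\bigr)^{-1}\in\GL_2(K^{q^s}).
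\end{equation}
Then $r=0$ and $x\sim y$.
\end{prop}

\begin{proof}
By \eqref{e:level}, condition \eqref{e:pair} holds at all lower levels too.

\emph{Step 1: there is no twist.} Let $s_1$ be the level of Lemma~\ref{l:line}, and take $s\ge s_1$. If $p^r\ge q^{s_1}$, then $\Lambda_{s_1}(x)\Pi$ has entries in $K^{q^{s_1}}$, contrary to that lemma. So $p^r\preceq D$.

Suppose $r\ge1$. Apply Lemma~\ref{l:cusp} to both $x$ and $y$ at a pole of $x$. Write $e=e^x$, $Z_l=Z_l^x$, $e'=(e^y)^{p^r}$, $Z_l'=(Z^y_l)^{p^r}$, and
\[
\mat\alpha\beta\gamma\delta=\Fr^r\bigl((\Xi_0^y)^{-1}\Pi'\bigr)\,C\,\Pi^{-1}\Xi^x_0\in\SL_2(\K).
\]
There is $m$, depending only on $D$ and $q$, with $q^m\preceq D$, such that $e,e',\alpha,\beta,\gamma,\delta$ have order greater than $-q^m$. Then $Z_l$ and $Z'_l$ have order greater than $-q^{l+m-1}$. Take $s>9m$. For $l\le s$, condition \eqref{e:pair} says that
\[
\mat{\alpha+\gamma Z'_l}{\ \beta+\delta Z_l'-\alpha Z_l-\gamma Z_lZ_l'}{\gamma}{\delta-\gamma Z_l}\in\SL_2(\K^{q^l}).
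\]
For $l=s$ we get $\gamma\in k_1+\ep^{q^s}\cO$. If $\gamma$ were a unit, then $Z_s\in\delta/\gamma+\K^{q^s}$, contrary to Lemma~\ref{l:log}. So $\gamma\in\ep^{q^s}\cO$. For $l=s-m$, the diagonal entries now show that $\alpha$ and $\delta$ are congruent modulo $\ep^{q^{s-m}}$ to constants $\alpha_0$ and $\delta_0$. The determinant gives $\alpha_0\delta_0=1$. For $l=s-2m$, the upper right entry gives
\[
\alpha_0Z_l-\delta_0Z_l'\in\beta+\cO+\K^{q^l}.
\]
Since $l>7m$, this contradicts Lemma~\ref{l:log}. Hence $r=0$.

\emph{Step 2: interpolation in $t$.} Now take $m$ minimal with $q^m>4q^4D$, and again require $s>9m$. Fix a smooth point of $W$, with local ring $(R,\m)$. For $e\le4q^4$ the space $\cR(e)$ injects into $R/\m^{q^m}$. Put $U_x=\Theta_x^{(m-1)}\cdots\Theta_x$, which has degree at most $m$ in $t$, and define $U_y$ likewise. Let $\cK_e$ be the space of $a\in\Mat_2(\cR(e))\otimes_kk(t)$ such that $U_yaU_x^{-1}$ is congruent modulo $\m^{q^m}$ to a matrix over $k(t)$. For $e\le4q^4$ that matrix determines $a$, so $\dim_{k(t)}\cK_e\le4$.

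We claim that $\cK_2\neq0$. For $1\le l\le s-m$, the matrix $\Lambda_l(y)\Pi'C\Pi^{-1}\Lambda_l(x)^{-1}$ has entries in $\cR(2q^l)\cap K^{q^l}$. It therefore equals $a_l^{(l)}$ for some invertible $a_l$ with entries in $\cR(2)$. Put $t_l=T^{1/q^l}$. Taking $q^l$-th roots in \eqref{e:pair} at level $l+m$ shows that $U_y(t_l)a_lU_x(t_l)^{-1}$ has entries in $K^{q^m}\cap R\subset k+\m^{q^m}$. So the linear map
\[
\Mat_2(k)\to\Mat_2(R/\m^{q^m})/\Mat_2(\cR(2)),\qquad C'\mapsto\operatorname{adj}(U_y)\,C'\,U_x ,
\]
has a nonzero kernel at each $t=t_l$. Its $4\times4$ minors have degree at most $8m$ in $t$ and vanish at $s-m>8m$ distinct points. They vanish identically, which proves the claim.

\emph{Step 3: the isogeny.} Put $\cF(a)=\Theta_y^{-1}a^{(1)}\Theta_x$. We have $U_x^{(1)}\Theta_x=\Theta_x^{(m)}U_x$, and $\Theta_x^{(m)}$ is congruent modulo $\m^{q^m}$ to a matrix in $\GL_2(k(t))$; the same holds for $y$. Hence $\cF(\cK_e)\subset\cK_{qe+2}$. Let $e_0=2$ and $e_{i+1}=qe_i+2$, so that $e_4\le4q^4$. Two consecutive spaces in the chain $0\ne\cK_{e_0}\subset\dots\subset\cK_{e_4}$ coincide. This gives a nonzero $\cF$-stable space $\cK$. The map $\cF$ is injective and semilinear for an automorphism of $k(t)$, so it is bijective on $\cK$.

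Thus for $a\in\cK$ and any $l$ we can write $a=\cF^l(a')$, that is,
\begin{equation}\label{e:all}
\Theta_y^{(l-1)}\cdots\Theta_y^{(1)}\,a^{(1)}\,\bigl(\Theta_x^{(l-1)}\cdots\Theta_x^{(1)}\bigr)^{-1}=a'^{(l)}\in\Mat_2(K^{q^l})\otimes_kk(t).
\end{equation}
If $a^{(1)}$ is regular at $t=T$, it follows that $\Theta_0(y)^{-1}a^{(1)}(T)\Theta_0(x)$ is horizontal. These values form a $k$-space of dimension $\dim\cK$. By Corollary~\ref{c:schur}, $\cK=k(t)a$ with $\det a\ne0$. By \eqref{e:all}, $\det a\in k(t)$.

Write $\cF(a)=\chi a$, so that $\chi^2=(\det a)^{(1)}/\det a$. An element of $k(t)^\times$ has the form $f^{(1)}/f$ exactly when its orders sum to zero on each orbit of the bijection $c\mapsto c^q$ of $k$. This condition passes from $\chi^2$ to $\chi$. After rescaling $a$ we thus have $a^{(1)}\Theta_x=\Theta_ya$. The monic denominators of $a$ and $a^{(1)}$ agree away from $t=T$ and have the same degree. They are therefore equal, and so lie in $\F_q[t]$. Clearing this denominator gives \eqref{e:isog}.
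\end{proof}

\subsection{Sparsity at finite level}
Write $G[b]$ for the kernel of $\Fr^b$ on $G$, and $G_i$ for the $i$-th factor of $G$. A finite group scheme is \emph{infinitesimal} if it has a single point. Its order $|H|$ is its length; for example $|G_i[b]|=p^{3b}$. The next lemma replaces the $p$-sparsity theorem of \cite{bns}, and it holds for $p=2$ as well.

\begin{lem}\label{l:sparse}
There is $c=O(1)$ with the following property. Let $H\subset G$ be an infinitesimal subgroup scheme, and let $\beta_i$ be maximal with $G_i[\beta_i]\subset H$. Then one of the following holds identically for the points $\eta$ of $H$ with values in $k$-algebras.
\begin{enumerate}
\item For some $i$ and some line in $k^2$, the matrix $\Fr^{\beta_i+c}(\eta_i)$ preserves that line.
\item For some $i\ne i'$, $r\ge0$ and $C\in\SL_2(k)$, we have $\Fr^{\beta_{i'}+c+r}(\eta_{i'})=C\Fr^{\beta_i+c}(\eta_i)C^{-1}$.
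\end{enumerate}
\end{lem}

\begin{proof}
Let $H'$ be the image of $H$ under $\prod_i\Fr^{\beta_i}$. It contains no $G_i[1]$. Put $N=H'\cap G[2]$, and let $M\supset H'$ be the scheme-theoretic normaliser of $N$ in $G$.

Suppose that $M=G$. If $\Lie N$ contained a root vector, it would contain the opposite root vector and their bracket, and $N$ would contain some $G_i[1]$. So a maximal torus acts trivially on $\Lie N$, and hence on the local ring $k[N]$. Thus $N$ centralises every maximal torus, and $N\subset\mu_2^n$. Being infinitesimal, $N$ is then killed by $\Fr$. For the maximal ideal $\m$ of $k[H']$ this says that the Frobenius powers $\m^{[p]}$ and $\m^{[p^2]}$ are equal. By Nakayama's lemma they vanish. So $\Fr(H')=1$, and (1) holds.

Suppose that $M\ne G$. The group $M$ stabilises a subspace of $k[\eta]/(\Fr^2\eta-1)$, where $\eta$ stands for the $4n$ matrix entries. It is therefore defined by equations of degree at most $8np^2$. Put $c=4n(2+\lceil\log_28n\rceil)$. By Koll\'ar's theorem, the $p^c$-th power of any function vanishing on $M_{\rm red}$ vanishes on $M$. Hence $\Fr^c(H')$ lies in the smooth connected proper subgroup $M_1=\Fr^c(M_{\rm red})^\circ$.

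If some projection of $M_1$ is proper, it is solvable, and (1) holds. Otherwise $M_1$ is semisimple, with simply connected cover $\SL_2^m$ for some $m<n$. Each of the $n$ projections $\SL_2^m\to\SL_2$ factors through a single factor, on which it is conjugate to a power of $\Fr$. Two projections use the same factor, and this gives (2).
\end{proof}

\subsection{The generic estimate}
Let $K$ be finitely generated over $k$, and let $w\in P(K)$. By \eqref{e:level} the field
\[
M_a=K^{p^a}\bigl(\lambda_s(w)\bigr)\qquad(q^s\ge p^a)
\]
does not depend on $s$. A \emph{fibration of depth $b$} is a field $K_0$ with $M_b\subset K_0\subset K$ such that $K=K_0(y)$ for some $y$ and $[K:K_0]=p^b$. It plays the role of the field of functions that are constant, to order $p^b$, along a family of curves in the leaves. For $b'\le b$, the field $K_0K^{p^{b'}}=K_0(y^{p^{b'}})$ is a fibration of depth $b'$.

For an algebraically closed field $k'$ with $k\subset k'\subset\bar K$, put $J(k')=\{i:x_i\in k'\}$. For a set $J$ of indices, let $\rho(J)$ be the number of $\sim$-classes among the $x_i$ with $i\notin J$. A subscript $J$ denotes the projection to the factors in $J$, or the closure of that projection.

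\begin{prop}\label{p:fib}
There is $b=b(D,q,n)$ with $p^b\preceq D$ and the following property. Let $K=k(w')$, where $w'$ is a tuple of length at most $9n$ and degree at most $D$ that contains $w$. If $K$ has a fibration of depth $b$, then for some $k'$ the set $J=J(k')$ satisfies
\[
k(w_J)\subset k'\qquad\text{and}\qquad\trdeg(Kk'/k')>3\rho(J).
\]
\end{prop}

\begin{proof}
We use induction on $m=\trdeg(K/k)$, over all ground fields. For $m=0$ there is no fibration of positive depth. Let $s_0$ be a level that works in Lemma~\ref{l:line} and Proposition~\ref{p:pair}. Let $c$ work in Lemma~\ref{l:sparse} for up to $n$ factors. Define $e$ by $p^e=p^cq^{s_0}$, and put $a=3ne+1$, so that $p^a\preceq D$. Let $K_0$ be a fibration of depth $b\ge a$.

\emph{Step 1: the transverse image.} Put $\lambda=\lambda_s(w)$ with $q^s\ge p^a$. Let $Y\simeq\operatorname{Spec}M_a$ be the closed point defined by $\lambda$ in $\GL_2^n$ over $K^{p^a}$, and set
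\[
\Sigma=\lambda^{-1}Y_K\subset G[a]_K .
\]
By \eqref{e:level} this scheme does not depend on $s$. Since $M_a\subset K_0K^{p^a}$, and the latter field has index $p^a$ in $K$,
\begin{equation}\label{e:length}
\operatorname{length}\Sigma=[M_a:K^{p^a}]\le p^{a(m-1)} .
\end{equation}
The ideal of $\Sigma$ is a subspace of $K[\eta]/(\Fr^a\eta-1)$, which has a basis of monomials $\eta^\alpha$ with exponents less than $p^a$. It is spanned by the elements $\sum c_\alpha(\lambda\eta)^\alpha$, where $\sum c_\alpha\lambda^\alpha=0$ runs over the $K^{p^a}$-linear relations among the same monomials in $\lambda$. Call the entries of its reduced row echelon basis the \emph{moduli} of $\Sigma$.

Take $s$ minimal first. Lemma~\ref{l:rel} and Cramer's rule show that the moduli are quotients of polynomials in $w'$ of degree $\preceq D$. This bound does not depend on $b$.

Next take $q^s\ge p^b$, so that $\lambda$ has entries in $K_0$. The substitution $y\mapsto y+\xi$ defines a $K_0$-algebra map $\sum_l\partial_l\xi^l\colon K\to K[\xi]/(\xi^{p^b})$. The operators $\partial_l$ preserve $K^{p^a}$, and those with $l>0$ have common kernel $K_0$. They preserve the space of relations $(c_\alpha)$, so for $l>0$ they kill its reduced echelon basis. Hence that basis is defined over $K_0$, and the moduli lie in $K_0$.

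For $i\in J(k)$, the entries of $\Pi_i=\Lambda_s(x_i)^{-1}\lambda_i$ lie in $K_0$ too.

\emph{Step 2: a nonconstant first integral.} Suppose that a modulus, or one of these entries, is an element $f\notin k$. Write $f=f_0^{p^r}$ with $f_0\in K\setminus K^p$. By Section~\ref{s:deg}, $p^r\preceq D$. The fields between $K_0$ and $K$ form a chain, so $f_0$ lies in the fibration $K_1=K_0(y^{p^{b-r}})$ of depth $b-r$. Put $k_1=\overline{k(f_0)}$. As $K/k(f_0)$ is separable, Lemma~\ref{l:disj} shows that $K_1k_1$ is a fibration of $Kk_1$ over $k_1$, of depth $b-r$. Over $k_1$ the locus of $w'$ has dimension $m-1$, and it has degree $\preceq D$ by B\'ezout's inequality. The induction hypothesis applies once $p^b$ exceeds a fixed power of $D$.

\emph{Step 3: the group.} Otherwise $w_{J(k)}$ is constant and $\Sigma=H_K$ for a subscheme $H\subset G[a]$ defined over $k$. We show that $k'=k$ works.

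The equality $Y=\lambda H$ already holds over $M_a$. Let $R$ be a $k$-algebra and $\eta\in H(R)$. The point $\lambda\eta$ of $Y$ is a $K^{p^a}$-algebra map $M_a\to M_a\otimes_kR$ that sends $\lambda$ to $\lambda\eta$. Base change $Y=\lambda H$ along this map and along the inclusion. We get $\lambda\eta H=\lambda H$ over $M_a\otimes_kR$, and hence $\eta H_R=H_R$. Since $H$ contains the identity, it is a subgroup scheme. Moreover, a $k$-morphism from $\GL_2^n$ that is invariant under right multiplication by $H$ is constant on $Y_K$. Its value at $\lambda$ is therefore defined over $K^{p^a}$.

Let $I$ index representatives of the $\sim$-classes of nonconstant $x_i$. Let $I'\subset I$ be nonempty, and apply Lemma~\ref{l:sparse} to the projection $H_{I'}$. We claim that the index $i$ it provides has $\beta_i>a-e$. In case (1), the line $\Fr^{\beta_i+c}(\lambda_i)v$ is defined over $K^{p^a}$ for some constant $v\neq0$. In case (2), so is the matrix
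\[
\Fr^{\beta_{i'}+c+r}(\lambda_{i'})\,C\,\Fr^{\beta_i+c}(\lambda_i)^{-1}.
\]
Suppose $\beta_i\le a-e$. Remove the Frobenius power in case (1), or the smaller of the two powers in case (2). What remains is defined over $K^{q^{s_0}}$, and by \eqref{e:level} we may replace $\lambda$ by $\lambda_{s_0}$. In case (1) this contradicts Lemma~\ref{l:line}. In case (2), Proposition~\ref{p:pair} applied to the matrix or its inverse gives $x_i\sim x_{i'}$, contrary to the choice of $I$. This proves the claim.

Therefore $|H_{I'}|\ge p^{3(a-e)}|H_{I'\setminus\{i\}}|$, and by induction $|H|\ge p^{3|I|(a-e)}$. With \eqref{e:length} and $a>3ne$, we obtain $m-1\ge3|I|-3|I|e/a>3|I|-1$. So $m>3|I|=3\rho(J(k))$.
\end{proof}

\begin{prop}\label{p:generic}
Let $W\subset P$ be irreducible of degree at most $D$, with generic point $w$ and function field $K$. Suppose that
\begin{equation}\label{e:thin}
\dim W\le\dim W_J+3\rho(J)\qquad\text{for every $J$ of the form $J(k')$.}
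\end{equation}
Then there is $a$ with $p^a\preceq D$ such that $x_i^{p^a}\in M_{a+1}$ for all $i$.
\end{prop}

\begin{proof}
We use the invariants $r_a=\log_p[M_a:M_{a+1}]$ from Pickert's theory of purely inseparable extensions \cite{pic}. Since $K=k(x,\lambda_s)$, we have $M_a=M_{a+1}(x_1^{p^a},\dots,x_n^{p^a})$. So $r_a\le n$, and $r_a$ of these elements generate $M_a$ over $M_{a+1}$. The $p$-th powers of such generators generate $M_{a+1}$ over $M_{a+2}$. Hence $r_a$ is nonincreasing. We must find a small $a$ with $r_a=0$.

For $e\ge0$, consider $K'=M_e^{1/p^e}=k(w,\lambda_s^{1/p^e})$, with $s$ minimal such that $q^s\ge p^e$. This generating tuple has degree $\preceq Dp^e$. Let $b(e)\ge1$ be the corresponding depth in Proposition~\ref{p:fib}. Put $e_0=0$ and $e_{l+1}=e_l+b(e_l)$. Then $p^{e_n}\preceq D$.

Suppose that $r_{e_n}>0$. Two consecutive terms of $n\ge r_{e_0}\ge\dots\ge r_{e_n}\ge1$ are equal. So $r_a$ has a constant value $r>0$ on an interval $[e,e+b]$ with $b=b(e)$. Let $y_1,\dots,y_r$ generate $M_e$ over $M_{e+1}$. They generate $M_e$ over $M_{e+b}$, an extension of degree $p^{rb}$, and each $y_i^{p^b}$ lies in $M_{e+b}$. It follows that $M_{e+b}(y_2,\dots,y_r)^{1/p^e}$ is a fibration of $K'$ of depth $b$. Proposition~\ref{p:fib} gives $k'$ and $J=J(k')$ with
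\[
\dim W-\dim W_J\ge\trdeg(K'k'/k')>3\rho(J),
\]
contrary to \eqref{e:thin}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}
We pass from the generic point of $W$ to an arbitrary arc.

\begin{prop}\label{p:arc}
Let $W\subset P$ be irreducible, with $\deg W\le D$ and $\dim W\le3n$. Let $\gamma$ be an arc centred at $o\in W$ in the leaf through $o$. Then $\ord_\gamma W\le D^{O(1)}\ord_\gamma f$, where $f=u_i$ for some $i$, or $f=\Phi_N(-x_i^{q+1},-x_{i'}^{q+1})$ for some $i\ne i'$ and $|N|\preceq D$.
\end{prop}

\begin{proof}
We use induction on $n$, and then on $\dim W$. We may assume that $\gamma$ is nonconstant. If some $x_i$ is constant on $W$, take $f=u_i$. Otherwise, if $x_i\sim x_{i'}$ at the generic point for some $i\neq i'$, then $W$ dominates a curve $\Phi_N=0$. That curve has degree at most $(q+1)D$, so $|N|\preceq D$, and its equation lies in $I(W)$. If $\dim W_J\le3|J|$ for some nonempty proper $J$, apply the induction hypothesis to $W_J$.

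In the remaining case $\rho(J)=n-|J|$ and \eqref{e:thin} holds. Take $a$ from Proposition~\ref{p:generic}, put $Q=p^{a+1}$, and take $s$ minimal with $q^s\ge Q$. The monomials $\lambda_s^\alpha$ with exponents less than $Q$ span $M_{a+1}$ over $K^Q$. Lemma~\ref{l:rel} gives polynomials $c_{i\alpha}$ and $c\notin I(W)$, with $\deg c\preceq D$, such that
\begin{equation}\label{e:cert}
c^Qx_i^{Q/p}-\sum_\alpha c_{i\alpha}^Q\lambda_s^\alpha\in I(W)\qquad(1\le i\le n).
\end{equation}
On the leaf, $\lambda_s$ consists of $Q$-th powers. So \eqref{e:cert} restricts to $f_i^{Q/p}$, where $f_i=c^pu_i-R_i^p$ for some $R_i\in k[\![u]\!]$. Thus $\ord_\gamma f_i\ge p^{-a}\ord_\gamma W$.

Put $\mu_0=\min_i\ord_\gamma u_i$ and $\mu=\max(\mu_0,\ord_\gamma c)$. We claim that
\begin{equation}\label{e:two}
\ord_\gamma W\le(p+3)p^a\mu .
\end{equation}
We may assume $\mu<\infty$. For real $r\ge1$, give $k[\![\ep,\xi]\!]$ the monomial valuation $v$ with $v(\ep)=1$ and $v(\xi)=r$. Put $\Delta_i=u_i(\gamma(\ep+\xi))-u_i(\gamma(\ep))$. The number $\min_iv(\Delta_i)$ is continuous in $r$, equals $\mu_0$ at $r=1$, and tends to infinity with $r$. Choose $r$ so that it equals $3\mu$, and let $i$ attain the minimum. We have
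\[
f_i(\gamma(\ep+\xi))-f_i(\gamma(\ep))\equiv c(\gamma(\ep))^p\Delta_i\pmod{(\Delta_1^p,\dots,\Delta_n^p)}.
\]
The right side has valuation at most $(p+3)\mu<3p\mu$, so the left side has the same valuation. The left side also has valuation at least $\ord_\gamma f_i$. This proves \eqref{e:two}.

If $\mu=\mu_0$, take $f=u_1$. Otherwise $c$ cuts $W$, and we apply the induction hypothesis to the variety $W'$ of \eqref{e:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Suppose first that $\cV$ is an arc. Lift it to a leaf by Lemma~\ref{l:model}. Pull back the equations of $V$ and clear the denominators, which are units at the lifted point. This preserves the order and the local dimension, and the new equations have degree $\preceq qd$. Now apply Lemma~\ref{l:comp} and Proposition~\ref{p:arc}, noting that $u_i$ divides $j_i-j_i(o)$.

Suppose next that $\cV$ is smooth of dimension $m$. Cut $V$ and $\cV$ by $m-1$ general hyperplanes through $o$. We get $V'$ with $\dim_oV'\le3n$, and a smooth arc $\gamma\subset\cV$ with $\ord_\gamma V'\ge\ord_\cV V$. Only finitely many weakly-special hypersurfaces $S$ of level at most $B$ pass through $\boldsymbol j(o)$. The tangent direction of $\gamma$ is general in $\cV$, so $\ord_\gamma S=\ord_\cV S$ for all of them. The case of arcs completes the proof.
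\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:B}]
The case of a point is trivial. Otherwise apply Theorem~\ref{t:A} at a smooth point of $\cV$. The equation of $S$ vanishes on $\cV$ near that point, and hence on all of $\cV$ by irreducibility.
\end{proof}

\subsection{From Ax--Schanuel to the Nullstellensatz}

\begin{prop}\label{p:loj}
Let $W\subset P$ be irreducible of degree at most $D$, and let $o\in W$. Let $\phi\in k[\![u]\!]$ lie in the radical of the restriction of $I(W)$ to the leaf through $o$. Then $\ord_\gamma W\le D^{O(1)}\ord_\gamma\phi$ for every arc $\gamma$ centred at $o$ in that leaf.
\end{prop}

\begin{proof}
Put $\mu=\ord_\gamma W$. We may assume that $\mu<\infty$ and $\dim W>0$. The hypothesis on $\phi$ passes to subvarieties of $W$ through $o$. By \eqref{e:cut} and induction on $\dim W$, we may assume that none of the polynomials constructed below cuts $W$.

Let $(\mathbb L,v)$ be the completed algebraic closure of $k(\!(\ep)\!)$. Let $\mathbb D$ be the set of integral points of $P(\mathbb L)$ that reduce to $o$. Formal functions at $o$ converge on $\mathbb D$ and do not increase distances, and $(u,\ell)$ are coordinates on $\mathbb D$.

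\emph{Step 1: a nearby point.} As in \cite{jks}, there is $w^*\in W\cap\mathbb D$ with $v(w^*-\gamma)\ge\mu/D$. Indeed, take a Noether normalisation and the characteristic polynomial of the generic linear form $\xi\cdot w$. Evaluated at $\xi\cdot w$, it is a polynomial in $\xi$ with coefficients in $I(W)$. At $\gamma$ it is a product of at most $D$ factors $\xi\cdot(\gamma-w')$ with $w'\in W(\mathbb L)$. Gauss's lemma gives $w^*$. In particular $v(\ell(w^*)-1)\ge\mu/D$.

\emph{Step 2: constant and isogenous coordinates.} Let $K=k(W)$, and let $I$ index representatives of the $\sim$-classes of nonconstant $x_i$. If $x_i$ is constant on $W$, the entries of $\Pi_i-\Pi_i(o)$ have order at least $\mu$ on $\gamma$. They do not cut $W$, so they vanish on it. Thus $\ell_i=1$ on $W\cap\mathbb D$.

Now let $x_{i'}\sim x_i$ with $i\in I$, and take $a$ as in \eqref{e:isog} for $(x,y)=(x_i,x_{i'})$. Then $\det a\in\F_q[t]\setminus\{0\}$. For a suitable $c_0\in k^\times$, the matrix $X=c_0\Theta_0(x_{i'})^{-1}a^{(1)}(T)\Theta_0(x_i)$ has determinant one, and
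\begin{equation}\label{e:X}
\Lambda_s(x_{i'})X\Lambda_s(x_i)^{-1}=c_0\,a^{(s)}(T)\qquad(s\ge1).
\end{equation}
So $X$ is horizontal over a finite normal extension $K'$ of $K$. Its entries lie in $KK'^{\,q^s}$ for all $s$, so they are separable over $K$. Its conjugates are $\pm X$ by Corollary~\ref{c:schur}. Hence $[K(X):K]\le2$.

For a valuation $\nu$ of $K'$ trivial on $k$, put $\nu_0=\min(0,\nu(x_i),\nu(x_{i'}))$. Equation \eqref{e:isog} gives $q\nu(a)\ge\nu(a)+2\nu_0$, where $\nu(a)$ is the least valuation of a coefficient. So the coefficients of $a$ are integral over $k[W]$, and $\nu(X)\ge6\nu_0$.

Put $C=\Pi_{i'}^{-1}X\Pi_i$. Given $w\in W\cap\mathbb D$, extend evaluation at $w$ to the integral closure of $k[W]$ in $K'$. By \eqref{e:ell} and \eqref{e:X},
\[
\ell_{i'}C\ell_i^{-1}=c_0\,\Psi_{s,i'}^{-1}\,a^{(s)}(T)\,\Psi_{s,i}\qquad\text{at }w .
\]
The right side differs from a matrix over $k$ by terms whose valuation tends to infinity with $s$. So the left side is a matrix over $k$, namely the reduction of $C(w)$. At $w^*$ we get $v(C(w^*)-C_0)\ge\mu/D$ for some $C_0\in\SL_2(k)$. Suppose an entry of $C-C_0$ were nonzero. Its norm from $K(X)$ to a Noether normalisation would be a nonzero polynomial of degree at most $16D$, with order at least $\mu/D$ on $\gamma$. That polynomial would cut $W$. Hence $C=C_0$, and $\ell_{i'}=C_0\ell_iC_0^{-1}$ on all of $W\cap\mathbb D$.

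In summary, $\ell$ maps $W\cap\mathbb D$ into a subgroup $G'\subset G$ that projects isomorphically onto $\SL_2^I$.

\emph{Step 3: a general section.} We have $\dim W_J>3|J|$ for every nonempty $J\subset I$. Otherwise Proposition~\ref{p:arc}, applied to $W_J$, would give a polynomial that cuts $W$. Put $m=\dim W-3|I|$. Take general linear forms $y=(y_1,\dots,y_m)$, so that $K/k(y)$ is separable. Let $W^1$ be the locus of the generic point of $W$ over $k_1=\overline{k(y)}$. It has degree at most $D$ and dimension $3|I|$, and
\[
\dim W^1_J=\min(3|I|,\dim W_J)\ge3|J|\qquad(J\subset I).
\]
For $J=J(k')$ we have $\rho(J)=|I\setminus J|$. So $W^1$ satisfies \eqref{e:thin} over $k_1$. Proposition~\ref{p:generic} and Lemma~\ref{l:disj} give a power $Q\preceq D$ of $p$ with $x_i^{Q/p}\in K^Q(\lambda_s,y)$ for all $i$, where $s$ is minimal with $q^s\ge Q$. By Lemma~\ref{l:rel} there are polynomials $c_{i\alpha\beta}$ and $c\notin I(W)$, with $\deg c\preceq D$, such that
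\begin{equation}\label{e:cert2}
c^Qx_i^{Q/p}=\sum_{\alpha,\beta}c_{i\alpha\beta}^Q\lambda_s^\alpha y^\beta\qquad\text{on }W .
\end{equation}
Put $\theta=\mu/(DQ)$. As $c$ does not cut $W$, we have $v(c(w^*))<\theta/2$.

\emph{Step 4: openness.} Let $\mathbb B\subset G(\mathbb L)$ be the polydisc $v(\ell-1)\ge Q\theta$. Consider the affinoid
\[
\mathcal X=\{w\in W\cap\mathbb D:\ y(w)=y(w^*),\ v(u(w)-u(w^*))\ge\theta,\ \ell(w)\in\mathbb B\}.
\]
It contains $w^*$, so $\dim\mathcal X\ge\dim W-m=3|I|$. Write $u-u(w^*)=\varpi U$ with $v(\varpi)=\theta$. After substituting $y=y(w^*)$, both $c^Q$ and the right side of \eqref{e:cert2} are power series in $u^Q$ and $\ell-1$ with integral coefficients. They therefore vary by terms of valuation at least $Q\theta$ on the polydisc $\{v(U)\ge0\}\times\mathbb B$. Subtract from \eqref{e:cert2} its value at $w^*$. This expresses each $U_i^{Q/p}$ on $\mathcal X$ as a function on that polydisc, of Gauss valuation at least
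\[
Q\theta-Qv(c(w^*))-Q\theta/p>0 .
\]
By successive approximation, the monomials in $U$ with exponents less than $Q/p$ generate $\cO(\mathcal X)$ over $\cO(\mathbb B)$. So $\ell\colon\mathcal X\to\mathbb B$ is finite. Its image is a closed analytic subset, of dimension at least $3|I|$, of the $3|I|$-dimensional polydisc $G'\cap\mathbb B$. Hence the image is that whole polydisc.

In particular some $w\in\mathcal X$ has $\ell(w)=1$. It lies on both $W$ and the leaf, so $\phi(u(w))=0$. Since $v(u(w)-u(\gamma))\ge\theta$, we conclude that $\ord_\gamma\phi\ge\theta=\mu/(DQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
By Lemma~\ref{l:model} we may work on a leaf, with ring $R=k[\![u]\!]$, and we may assume that $\mathfrak a$ is proper. Lemma~\ref{l:comp} and Proposition~\ref{p:loj} give an integer $B_1\preceq qd$ such that $\ord_\gamma\psi\ge\ord_\gamma\mathfrak a$ for all $\psi\in(\sqrt{\mathfrak a})^{B_1}$ and all arcs $\gamma$.

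Such a $\psi$ is integral over $\mathfrak a$. Otherwise $u$ and $\mathfrak a/\psi$ would generate a maximal ideal of $R[\mathfrak a/\psi]$, with residue field $k$. A formal branch through that point on which $\psi\ne0$ would have $\ord\mathfrak a>\ord\psi$.

By the Brian\c con--Skoda theorem \cite{ls}, the integral closure of $\mathfrak a^n$ in the $n$-dimensional regular local ring $R$ lies in $\mathfrak a$. So $(\sqrt{\mathfrak a})^{nB_1}\subset\mathfrak a$. If $\sqrt{\mathfrak a}$ is the maximal ideal, then $\mathfrak a$ contains all $u_i^B$ and has colength at most $B^n$.
\end{proof}

\subsection{Lower bounds}\label{s:lower}

\subsubsection{The level}
Let $n=2$ and let $N$ be prime, so that $\Phi_N$ has degree $|N|+1$ in each variable. Define $V$ by $z_2=Nz_1$ and by $\Phi_N(j_1,j_2)=0$ with denominators cleared. Then $\dim V=6$, and we may take $d=2(q+1)(|N|+1)$. The curve $z_2=Nz_1$ in $\cL$ is atypical, and it maps into exactly one weakly-special hypersurface, of level $|N|$. So the level in Corollary~\ref{c:B} grows at least linearly with $d$.

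\subsubsection{The order of contact}
Choose pairwise non-isogenous points $\zeta_1,\dots,\zeta_n\in\Omega$ with $g(\zeta_i)\ne0$, so that $j'(\zeta_i)\ne0$. The arc $\gamma$ given by $z_i=\zeta_i+\ep$ has $\ord_\gamma S\le1$ for every weakly-special hypersurface $S$. It lies in a linear space of dimension $3n+1$. By linear algebra, some hypersurface of degree at most $d$ in that space has contact at least $\binom{d+3n+1}{3n+1}-1$ with $\gamma$. So $\kappa(n)\ge3n+1$ in Theorem~\ref{t:A}.

The dependence on $q$ is also necessary. The second row of $\Pi$ in Lemma~\ref{l:model} consists of $q$-th powers. So at any point some nonzero combination of $E$ and $1-\tilde\pi Ez$ vanishes to order at least $q$.

\subsubsection{The Nullstellensatz}
Let $d\geq2$. For one factor, the preceding construction gives a polynomial of degree at most $d$ whose restriction $f(z)$ to the leaf has order $\mu\ge d^4/24$ at a point $\zeta$. This order is finite by Theorem~\ref{t:A}. Consider the ideal generated by $f(z_i)-(z_{i+1}-\zeta)$ for $i<n$ and by $f(z_n)$. At $(\zeta,\dots,\zeta)$ its quotient is $\C_\infty[\![\ep]\!]/(\ep^{\mu^n})$. So $\kappa(n)\ge4n$ in Theorem~\ref{t:C}.

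\end{document}
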